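\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\gr}{\mathrm{graph}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bS}{\mathbb S}

\begin{document}

\title{Hofer's Metrics on Hamiltonian Diffeomorphisms and on Their Graphs, Without Asphericity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The map sending a Hamiltonian diffeomorphism of a closed symplectic manifold $M^{2n}$ to its graph preserves the Hofer length of paths. Ostrover proved that if $\pi_2(M)=0$, it nevertheless takes an unbounded family to a bounded one. We show that on \emph{every} closed symplectic manifold this map is not isometric, and is not even a topological embedding: it shrinks almost isometric segments of a fixed length to sets of arbitrarily small diameter. The segments can be replaced by whole lines on all K\"ahler manifolds with nef canonical bundle, on all manifolds with $c_1|_{\pi_2}=0$ or with minimal Chern number greater than $n$, and on all projective complete intersections. We also show that Ostrover's original family can be bounded when $\pi_2(M)\neq0$.
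\end{abstract}

\section{Introduction and Main Results}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n\geq2$. A Hamiltonian diffeomorphism of $M$ can be measured in two ways: as an element of the group $\Ham(M,\omega)$, or through its graph, a Lagrangian submanifold of $(M\times M,-\omega\oplus\omega)$. Ostrover [O1] discovered that for $\pi_2(M)=0$ the first measurement can tend to infinity while the second stays constant. We study this phenomenon on general closed manifolds.

We first fix the definitions. For a function $G_t$ depending on $t\in[0,1]$ put
$$\ell^+(G)=\int_0^1\max G_t\,dt,\qquad \ell^-(G)=-\int_0^1\min G_t\,dt,\qquad \ell=\ell^++\ell^-.$$
The path in $\Ham(M,\omega)$ generated by a Hamiltonian $G$ has Hofer length $\ell(G)$. The infimum of the lengths of paths with given ends is the bi-invariant Hofer distance $d$ (see [H]). Let $\triangle\subset M\times M$ be the diagonal. An isotopy $\Psi:\triangle\times[0,1]\to M\times M$ of Lagrangian embeddings is \emph{exact} if $\Psi^*(-\omega\oplus\omega)=dG_t\wedge dt$ for some $G$, and its length is then $\ell(G)$. Both notions depend only on the path of images. They give a distance $\rho$ on the space $\mathcal L$ of Lagrangian submanifolds exact isotopic to $\triangle$ (see [C]). The map
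$$j:\Ham(M,\omega)\to\mathcal L,\qquad f\mapsto\gr(f),$$
preserves lengths, so it does not increase distances.

Write $\langle a,\dots,b\rangle_\beta$ for genus zero Gromov--Witten invariants, and set
$$\hbar=\inf\Big\{\lambda>0\ :\sum_{\omega(\beta)=\lambda,\ c_1(\beta)>0}\langle a,b\rangle_\beta\neq0\ \text{ for some }a,b\in H^{\ev}(M)\Big\},$$
with $\inf\emptyset=\infty$. For any compatible almost complex structure $J$, this number is at least the smallest area of a $J$-holomorphic sphere with $c_1>0$. Thus $\hbar>0$ by Gromov compactness. Our main theorem has no hypothesis on $M$.

\begin{theorem}\label{main}
For every closed symplectic manifold $(M,\omega)$ and every $\varepsilon>0$ there is a smooth family $\{\varphi_t\}$, $t\in\R$, in $\Ham(M,\omega)$, with $d(\Id,\varphi_0)\leq\varepsilon$, such that:
\begin{enumerate}
\item $\min\{|t-s|,\hbar\}-\varepsilon\leq d(\varphi_s,\varphi_t)\leq|t-s|$ for all $s,t$.
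\item $\rho(\triangle,\gr(\varphi_t))$ is independent of $t$ and is at most $\varepsilon$.
\end{enumerate}
\end{theorem}

On large classes of manifolds the whole line is almost isometrically embedded.

\begin{theorem}\label{line}
The family of Theorem \ref{main} can be chosen with $|t-s|-\varepsilon\leq d(\varphi_s,\varphi_t)\leq|t-s|$ for all $s,t$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\hbar=\infty$. This includes all manifolds with $c_1|_{\pi_2(M)}=0$, all K\"ahler manifolds with nef canonical bundle, all negatively monotone manifolds, and all products of these.
\item[(b)] $c_1(\pi_2(M))=N\Z$ with $N\geq n+1$.
\item[(c)] Some group $\Gamma$ of symplectomorphisms (possibly trivial) acts semisimply on $H^{\ev}(M;\Q)$, and every invariant even class is a polynomial in $[\omega]$. This includes all six-manifolds with $b_2=1$, and all smooth complete intersections in projective space with the Fubini--Study form.
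\item[(d)] Every Hamiltonian loop has finite order in $\pi_1(\mathrm{Diff}(M))$.
\end{enumerate}
\end{theorem}

One family serves for both theorems. It is Ostrover's family, with his single displaced set replaced by many small ones that fill up the volume. Let $\langle F\rangle=\int_MF\omega^n/\int_M\omega^n$ denote the mean value.

\begin{example}\label{ex}
Put $\delta=\varepsilon/2$. Choose a Hamiltonian $H$ with $\ell(H)\leq\delta$ whose time-one map $h$ has only non-degenerate fixed points. There are finitely many of them. By Vitali's covering theorem there are open balls $B_1,B_2,\dots$ with disjoint closures such that $h(\overline{B_i})\cap\overline{B_i}=\emptyset$ and $B=\bigcup B_i$ has full measure. For $k\in\Z$ take a smooth $F^{(k)}:M\to[0,1]$ with compact support in $B$ and $1-\langle F^{(k)}\rangle\leq2^{-|k|}\delta/6$. Let $\{\theta_k\}$ be a partition of unity on $\R$ subordinate to the intervals $(k-1,k+1)$, and put $F_t=\sum_k\theta_k(t)F^{(k)}$. Then
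\begin{equation}\label{deficit}
0\leq F_t\leq1,\qquad\int_\R\big(1-\langle F_t\rangle\big)\,dt\leq\delta .
\end{equation}
We set $\varphi_t=hf_t$, where $\{f_t\}$ is the flow of $F$.
\end{example}

Let us list some consequences.
\begin{enumerate}
\item On no closed symplectic manifold is $j$ an isometric embedding, or even a homeomorphism onto its image. To see this, fix $t=\min\{1,\hbar\}$ and let $\varepsilon\to0$.
\item On every closed symplectic manifold, Hofer's metric and the spectral metric define different topologies on $\Ham(M,\omega)$. Indeed, by Lemma \ref{small} below the spectral norm of $f_t$ is at most $\varepsilon$.
\item For all manifolds in Theorem \ref{line}, $\Ham(M,\omega)$ has infinite Hofer diameter.
\end{enumerate}

The closest earlier work after [O1] is that of Entov--Polterovich [EP] and McDuff [Mc2]. Ostrover's family is unbounded whenever the asymptotic spectral invariants descend from the universal cover to $\Ham(M,\omega)$. Descent is proved in [EP] for $\C P^n$ and the monotone $S^2\times S^2$. In [Mc2, Theorems 1.1 and 1.3] it is proved when the quantum product is undeformed (with one exceptional case), when $M$ is negatively monotone, and, under additional cohomological hypotheses, when the minimal Chern number is at least $n$. McDuff also treats one-point blow-ups of symplectically aspherical four-manifolds. Cases (a) and (b) contain every manifold covered by her two theorems, as well as the undeformed exceptional case, and they assume nothing about the cohomology ring. Consequence 1 was noted for $\pi_2(M)=0$ by Chass\'e [Ch]. Infinite diameter is known in further cases through boundary depth [U2] or the spectral norm, for instance for complete intersections of Fano index at least four [JK]. Those arguments do not produce families that are bounded in $\mathcal L$.

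Theorem \ref{main} also removes the hypothesis from the second theorem of [O1], whose prototype for $S^2$ is due to Lalonde and McDuff [LM].

\begin{theorem}\label{geod}
On every closed symplectic manifold there are Hamiltonian diffeomorphisms, arbitrarily close to the identity in Hofer's metric, that are not joined to the identity by any length-minimizing smooth path.
\end{theorem}

One would like $d(\Id,\varphi_t)\to\infty$ on every closed manifold. We do not prove this. It would imply the open conjecture that $\Ham(M,\omega)$ always has infinite diameter (see [JK] for its status). However, for $\pi_2(M)=0$ Ostrover proves more: \emph{every} autonomous Hamiltonian with displaceable support and positive mean has an unbounded flow. We show that this form of his theorem is false in general.

\begin{theorem}\label{bounded}
Let $M=S^2\times\Sigma$, where $S^2$ has area $2$ and $\Sigma$ is a closed surface of sufficiently large area. There are an open polydisc $B\subset M$ with displaceable closure and a non-zero autonomous Hamiltonian $F\geq0$, compactly supported in $B$, whose flow is bounded in Hofer's metric.
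\end{theorem}

Two related facts were known. The asymptotic spectral invariants do not descend on a non-monotone $S^2\times S^2$ [O2], and a compactly supported Hamiltonian loop can have non-zero Calabi invariant [K].

\section{Proof of the Main Theorems}

We begin with the Lagrangian assertion. The next statement is a version of [O1, Proposition 2.2], for which we can write down the Hamiltonian directly.

\begin{proposition}\label{iso}
There is a Hamiltonian isotopy $\{\Phi_t\}$, $t\in\R$, of $M\times M$ that fixes $\triangle$ pointwise and satisfies $\Phi_t(\gr(h))=\gr(\varphi_t)$.
\end{proposition}

\begin{proof}
Write $F_t=\sum_iF^i_t$ with $F_t^i$ supported in $B_i$. On bounded time intervals this sum is finite. Choose functions $\chi_i$ on $M$ equal to $1$ near $\overline{B_i}$ and to $0$ near $h(\overline{B_i})$. Let $\Phi_t$ be the flow of
$$\widehat F_t(x,y)=\sum_i\chi_i(x)\,F^i_t(h^{-1}y).$$
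Each summand vanishes near $\triangle$, so $\triangle$ is fixed. On $B_i\times h(B_i)$ we have $\widehat F_t(x,y)=F_t(h^{-1}y)$, and the flow there is $(x,y)\mapsto(x,hf_th^{-1}y)$. Hence $\Phi_t(x,hx)=(x,hf_tx)$ for $x\in B$. For $x\notin B$ both sides equal $(x,hx)$.
\end{proof}

Hamiltonian diffeomorphisms of $M\times M$ preserve exact paths and their lengths. Therefore
$$\rho(\triangle,\gr(\varphi_t))=\rho(\triangle,\gr(h))\leq d(\Id,h)\leq\delta,$$
which is assertion 2 of Theorem \ref{main}.

\medskip
For assertion 1 we need quantum cohomology and spectral invariants. Let $\Lambda$ be the field of series $\sum a_iT^{\lambda_i}$ with $a_i\in\C$ and real exponents $\lambda_i\to+\infty$. It is algebraically closed. For a scalar, vector or matrix over $\Lambda$, let $\nu$ denote the least exponent that occurs, and put $\Lambda_0=\{\lambda\in\Lambda:\nu(\lambda)\geq0\}$. The space $QH=H^{\ev}(M;\C)\otimes\Lambda$ is a commutative algebra under the product
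$$\int_M(a*b)\cup c=\sum_\beta\langle a,b,c\rangle_\beta\,T^{\omega(\beta)},$$
and $\nu(a*b)\geq\nu(a)+\nu(b)$. We denote by $S:\pi_1(\Ham(M,\omega))\to QH^\times$ the Seidel homomorphism [Se], [LMP], [Mc1]. Its definition is recalled in Section 4.

Our signs are fixed as follows: $\omega(X_G,\cdot)=-dG$, and an orbit $x$ with capping disc $w$ has action $\int_0^1G_t(x(t))\,dt-\int w^*\omega$. If $G$ and $F$ generate $g_t$ and $f_t$, then $(G\#F)_t=G_t+F_t\circ g_t^{-1}$ generates $g_tf_t$, and $\overline G_t=-G_t\circ g_t$ generates $g_t^{-1}$. We call $G$ \emph{normalized} if $\langle G_t\rangle=0$ for all $t$. The spectral invariant $c$ of the unit of $QH$ has the following properties.

\begin{theorem}[{[S], [Oh], [U1]; see also [Mc2, \S2.2], [FOOO]}]\label{spec}
On any closed symplectic manifold:
\begin{enumerate}
\item[(i)] $c(0)=0$ and $-\ell^-(G-F)\leq c(G)-c(F)\leq\ell^+(G-F)$.
\item[(ii)] $c(G\#F)\leq c(G)+c(F)$.
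\item[(iii)] If $G$ is non-degenerate, $c(G)$ is the action of a capped one-periodic orbit of $G$.
\item[(iv)] If a normalized $K$ generates a loop $\gamma$, then $c(K)=-\nu(S(\gamma))$.
\end{enumerate}
\end{theorem}

In Lemma \ref{small} and Proposition \ref{lower}, $B$ is any union of disjoint open sets $B_i$, and $H$ is a non-degenerate Hamiltonian whose time-one map satisfies $h(B_i)\cap B_i=\emptyset$ for each $i$. The lemma is Ostrover's argument; compare also [Sey].

\begin{lemma}\label{small}
If $F$ has compact support in $[0,1]\times B$, then $c(F)\leq\ell(H)$.
\end{lemma}

\begin{proof}
For $s\in[0,1]$ the flow of $sF$ preserves each $B_i$ and is the identity near $M\setminus B$. So the time-one map of $H\#sF$ has no fixed points in $B$, and it agrees with $h$ near $M\setminus B$. It follows that $H\#sF$ is non-degenerate and has the same capped orbits as $H$, with the same actions. By (i) and (iii), $c(H\#sF)$ is a continuous function of $s$ with countably many values. Hence $c(H\#F)=c(H)$, and
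$$c(F)\leq c(\overline H)+c(H\#F)\leq\ell^-(H)+\ell^+(H).\qedhere$$
\end{proof}

Two paths with the same ends differ by a loop, so we have to control Seidel elements. The next two propositions are the main new ingredients. They are proved in Sections 4 and 5.

\begin{proposition}\label{gap}
Let $(M,\omega)$ be any closed symplectic manifold. If a normalized Hamiltonian $K$ generates a loop $\gamma$, then
$$\nu\big(S(\gamma)^{-1}\big)\leq\max\{0,\ \ell^+(K)-\hbar\}.$$
\end{proposition}

\begin{proposition}\label{nonpos}
In each of the cases of Theorem \ref{line}, $\nu(S(\gamma))\leq0$ for every Hamiltonian loop $\gamma$.
\end{proposition}

They give the following lower bound.

\begin{proposition}\label{lower}
Let $F\geq0$ have compact support in $[0,1]\times B$ and flow $\{f_t\}$. Put $m=\int_0^1\langle F_t\rangle\,dt$. Then
$$d(\Id,f_1)\geq\min\{m,\hbar\}-\ell(H).$$
In the cases of Theorem \ref{line}, $d(\Id,f_1)\geq m-\ell(H)$.
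\end{proposition}

\begin{proof}
Let $G$ be a normalized Hamiltonian whose flow satisfies $g_1=f_1$. The loop $\gamma_t=f_t^{-1}g_t$ has the normalized Hamiltonian $K_t=(G_t-F_t)\circ f_t+\langle F_t\rangle$. Since $F\geq0$,
\begin{equation}\label{up}
\ell^+(K)\leq\ell^+(G)+m.
\end{equation}
The inverse loop has the normalized Hamiltonian $(\overline G\#F)_t-\langle F_t\rangle$. By Theorem \ref{spec} and Lemma \ref{small},
\begin{equation}\label{down}
\nu\big(S(\gamma)^{-1}\big)=m-c(\overline G\#F)\geq m-\ell^-(G)-\ell(H).
\end{equation}
If $\nu(S(\gamma)^{-1})\leq0$, this gives $\ell(G)\geq\ell^-(G)\geq m-\ell(H)$. By Proposition \ref{nonpos}, that always happens in the cases of Theorem \ref{line}. Otherwise $\nu(S(\gamma)^{-1})\leq\ell^+(K)-\hbar$ by Proposition \ref{gap}. Combining this with \eqref{up} and \eqref{down}, the number $m$ cancels and we get $\ell(G)\geq\hbar-\ell(H)$.
\end{proof}

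Theorem \ref{bounded} shows that the first inequality becomes false if $\min\{m,\hbar\}$ is replaced by $m$.

\begin{proof}[Proof of Theorems \ref{main} and \ref{line}]
It remains to estimate $d(\varphi_s,\varphi_t)=d(\Id,f_tf_s^{-1})$ for $s<t$ in Example \ref{ex}. The map $f_tf_s^{-1}$ is generated by the non-negative Hamiltonian $(t-s)F_{s+r(t-s)}$, $r\in[0,1]$. By \eqref{deficit} this Hamiltonian has length at most $t-s$, and $m\geq t-s-\delta$. Since $\ell(H)\leq\delta$, Proposition \ref{lower} gives both lower bounds.
\end{proof}

\section{Minimizing Paths and Proof of Theorem \ref{geod}}

We follow the argument of [O1, \S3]. It needs only that $d_t=d(\Id,\varphi_t)$ is not constant.

Take the family of Example \ref{ex} with $5\delta\leq\hbar$. The function $d_t$ is continuous. By Theorem \ref{main} and the triangle inequality,
$$d_0\leq\delta,\qquad d_{5\delta}\geq2\delta,\qquad d_t\leq6\delta\ \text{ on }[0,5\delta].$$
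A real function on $\R$ takes only countably many values at its local maxima, because each such value is its maximum on an interval with rational ends. Since $d_t$ takes uncountably many values on $[0,5\delta]$, some $t_0$ in this interval is not a local maximum.

Suppose that a smooth path $\{g_s\}$, $s\in[0,1]$, of length $d_{t_0}$ joins $\Id$ to $\varphi_{t_0}$. With $\Phi$ as in Proposition \ref{iso}, the Lagrangians $\Phi_t\Phi_{t_0}^{-1}(\gr(g_s))$ form an exact path of length $d_{t_0}$ from $\triangle$ to $\gr(\varphi_t)$. For $t$ near $t_0$ the map $\Phi_t\Phi_{t_0}^{-1}$ is $C^1$-close to the identity, so all these Lagrangians are graphs of symplectomorphisms. An exact path of graphs comes from a Hamiltonian path of the same length. Thus $d_t\leq d_{t_0}$ for all $t$ near $t_0$, contrary to the choice of $t_0$. As $\delta$ is arbitrarily small, the theorem follows. \qed

\section{Proof of Proposition \ref{gap}}

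The plan is to recover the volume of the fibration defined by $\gamma$ from its holomorphic sections. Comparisons of this kind underlie the descent theorems of [S] and [Mc2]. Here it comes from a differential identity that holds on every $M$.

We may reparametrize time so that $K$ vanishes near $t=0,1$. Write points of $\C\setminus0$ as $w=\varrho e^{2\pi it}$. Define $P\to S^2=\C\cup\infty$ by gluing $M\times\C$ to $M\times(S^2\setminus0)$, identifying $(\gamma_t(x),w)$ in the first piece with $(x,w)$ in the second. Let $\chi(\varrho)$ be non-decreasing, equal to $0$ near $0$ and to $1$ near $\infty$. The closed form $\omega-d(\chi K_t\,dt)$ on the first piece extends to $P$, since it equals $\omega$ near $\infty$ in the second piece. Its class is the coupling class $u$: the unique class that restricts to $[\omega]$ on the fiber and satisfies $u^{n+1}=0$.

Let $\zeta\in H^2(P)$ be dual to the fiber, and fix $\tau>\ell^+(K)$. There is an area form on $S^2$ of total area $\tau$ that is everywhere greater than $\chi'(\varrho)\max K_t\,d\varrho\wedge dt$. Adding it to the form above gives a symplectic form on $P$ in the class
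$$\Omega=u+\tau\zeta,\qquad\text{with}\qquad\int_P\Omega^{n+1}=(n+1)\,\tau\int_M\omega^n.$$
Increasing the area form is a symplectic deformation. Hence $\zeta(\beta)\geq0$ for every class $\beta$ with a non-zero Gromov--Witten invariant in $P$.

Let $r:H^*(P)\to H^*(M)$ be the restriction to the fiber and $\iota:H^*(M)\to H^{*+2}(P)$ the push-forward. Thus $\iota rx=\zeta\cup x$ and $x\cup\iota a=\iota(rx\cup a)$. We use three facts from [Mc1], valid for all closed $M$ (see Theorem 1.1, Proposition 1.6(ii), and \S\S2--3 there).
\begin{enumerate}
\item[(F1)] The sequence $0\to H^{*-2}(M)\xrightarrow{\iota}H^*(P)\xrightarrow{r}H^*(M)\to0$ is exact.
\item[(F2)] For a class $\beta$ in the fiber, $\langle x,y,\iota a\rangle^P_\beta=\langle rx,ry,a\rangle^M_\beta$.
\item[(F3)] The Seidel element $S=S(\gamma)$ is characterized by
$$\int_M(S*a)\cup b=\sum_{\zeta(\beta)=1}\langle\iota a,\iota b\rangle^P_\beta\,T^{u(\beta)}.$$
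\end{enumerate}
Fix a degree-preserving linear map $s:H^{\ev}(M;\C)\to H^{\ev}(P;\C)$ with $rs=\Id$.

Put $\widehat S=T^\tau S$. Let $A$ and $\bS$ be the commuting operators of quantum multiplication by $[\omega]$ and by $\widehat S$ on $QH$. Let $\partial$ be the derivation of $\Lambda$ with $\partial T^\lambda=\lambda T^\lambda$, applied termwise. It acts on vectors and operators through their entries in any basis of the cohomology over $\C$.

\begin{lemma}\label{key}
There are $\Lambda_0$-linear maps
$$U:H^{\ev}(P;\Lambda_0)\to H^{\ev}(P;\Lambda_0),\qquad D:H^{\ev}(P;\Lambda_0)\to H^{\ev}(M;\Lambda_0),$$
such that the $T^0$-term of $U$ is the cup product with $\Omega$, and
$$rU=Ar,\qquad D\iota=\bS,\qquad DU=AD+(\partial\bS)\,r.$$
\end{lemma}

The last identity is a relative of [Mc1, Proposition 1.6(iv)]. For circle actions it reflects the compatibility of shift operators with the quantum connection; see [I].

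\begin{proof}
Consider the quantum product $\star$ on $H^{\ev}(P;\Lambda_0[[q]])$ in which a class $\beta$ has weight $T^{\Omega(\beta)}q^{\zeta(\beta)}$. Let $U$ be the $q^0$-term of $\Omega\star$. Pairing $Ux$ with $\iota a$ and using (F2) gives $rU=Ar$. Define an operator $V$ by
$$\int_P(Vx)\cup y=\sum_{\zeta(\beta)=1}\langle x,y\rangle^P_\beta\,T^{\Omega(\beta)},$$
and put $D=rV$. Then $D\iota=\bS$ by (F3). The divisor axiom gives
$$\Omega\star{}=U+q\,\partial V+O(q^2),\qquad\zeta\star{}=\iota r+qV+O(q^2).$$
These two operators commute. The coefficient of $q$ in this statement reads
$$UV+(\partial V)\iota r=\iota r\,\partial V+VU.$$
Compose with $r$ on the left, and use $r\iota=0$, $rU=Ar$ and $r(\partial V)\iota=\partial\bS$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Assume that $\nu(S^{-1})>\ell^+(K)-\hbar$. We must show that $\nu(S^{-1})\leq0$. Choose $\tau>\ell^+(K)$ so that
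$$E:=\tau-\nu(S^{-1})<\hbar,$$
and put $S'=T^{E-\tau}S^{-1}$. Both $S'$ and $\widehat S=D\iota1$ have coefficients in $\Lambda_0$, and $S'*\widehat S=T^E$. In particular $E\geq0$. Let $\lambda,\lambda'\in\Lambda_0$ be the $H^0$-components of $\widehat S,S'$. Below, $\equiv$ denotes congruence modulo the ideal $T^\hbar\Lambda_0$, which is zero if $\hbar=\infty$. This ideal is preserved by $\partial$.

By the divisor axiom, a class $\beta\neq0$ contributes $\omega(\beta)\langle a,b\rangle_\beta T^{\omega(\beta)}$ to $\int_M(Aa)\cup b$. The corresponding term of $A$ has degree $2-2c_1(\beta)$. So, by the definition of $\hbar$, both $A$ and $\partial A$ raise degrees by at least two modulo the ideal. Hence $A^{n+1}\equiv0$. Likewise, modulo the ideal, any product of $n$ factors $A$ or $\partial A$ kills the classes of positive degree and takes values in $H^{2n}$.

Put $v=A^n1$. Its $T^0$-term is $[\omega]^n$, so $v$ is a free generator of $H^{2n}(M;\Lambda_0/T^\hbar\Lambda_0)$. We have $\bS v=A^n\widehat S$ and $S'*v=A^nS'$. Therefore
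\begin{equation}\label{top}
\bS v\equiv\lambda v,\qquad S'*v\equiv\lambda'v,\qquad\lambda\lambda'\equiv T^E.
\end{equation}
Let $i+j=n$ and $W=A^i\,\partial(A^j)$. Differentiate the equality $\bS A^j1=A^j\widehat S$ and apply $A^i$. Since $W\widehat S\equiv\lambda W1\equiv\bS W1$, we obtain
\begin{equation}\label{term}
A^i(\partial\bS)A^j1=W\widehat S-\bS W1+A^n\partial\widehat S\equiv(\partial\lambda)\,v.
\end{equation}

Next, iterating Lemma \ref{key} gives
$$DU^{n+1}=A^{n+1}D+\sum_{i+j=n}A^i(\partial\bS)A^j\,r.$$
By (F1) we can write $U^{n+1}1=s(A^{n+1}1)+\iota y\equiv\iota y$, with $y\in H^{\ev}(M;\Lambda_0)$. The $T^0$-term $y_0$ of $y$ satisfies $\iota y_0=\Omega^{n+1}$. Applying the iterated identity to $1$ and using \eqref{term}, we get $\bS y\equiv(n+1)(\partial\lambda)v$. Quantum multiplication by $S'$ then gives
\begin{equation}\label{final}
T^Ey\equiv(n+1)\,\lambda'(\partial\lambda)\,v.
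\end{equation}

As $E<\hbar$, the last congruence in \eqref{top} shows that $\nu(\lambda)+\nu(\lambda')=E$, and that the leading coefficients of $\lambda$ and $\lambda'$ are reciprocal. So $\lambda'\partial\lambda=\nu(\lambda)T^E+$ higher terms. Compare the coefficients of $T^E$ in \eqref{final} and integrate over $M$:
$$(n+1)\,\tau\int_M\omega^n=\int_P\Omega^{n+1}=\int_My_0=(n+1)\,\nu(\lambda)\int_M\omega^n.$$
Thus $\tau=\nu(\lambda)\leq E=\tau-\nu(S^{-1})$, as required.
\end{proof}

\section{Proof of Proposition \ref{nonpos}}

We keep the notation of Section 4. By (F1), the formula
\begin{equation}\label{X0}
u\cup s(a)=s([\omega]\cup a)+\iota(X_0a)
\end{equation}
defines an endomorphism $X_0$ of $H^{\ev}(M;\C)$. It involves only the ordinary cohomology ring of $P$. It turns out to compute the valuation of the determinant of the Seidel operator.

\begin{lemma}\label{det}
For every Hamiltonian loop, $\nu(\det(S*))=\tr X_0$. More generally, let $\Pi$ be a projection of $H^{\ev}(M;\C)$ whose extension to $QH$ commutes with $A$ and with $S*$. Then
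$$\nu\big(\det(S*|_{\operatorname{im}\Pi})\big)=\tr(\Pi X_0).$$
\end{lemma}

\begin{proof}
Since $rU=Ar$, we have $Us=sA+\iota X$ for an operator $X$ over $\Lambda_0$. Its $T^0$-term is $X_0+\tau\,\Id$. Composing the last identity of Lemma \ref{key} with $s$ gives
$$\partial\bS=\bS X+[Ds,A].$$
Multiply by $\Pi\bS^{-1}$ and take the trace. This factor commutes with $A$, so the commutator contributes nothing. With $\Delta=\det(\bS|_{\operatorname{im}\Pi})$, Jacobi's formula yields
$$\partial\Delta/\Delta=\tr(\Pi\bS^{-1}\partial\bS)=\tr(\Pi X).$$
The $T^0$-term on the left is $\nu(\Delta)$. On the right it is $\tr(\Pi X_0)+\tau\operatorname{rank}\Pi$. Since $\bS=T^\tau S*$, the lemma follows.
\end{proof}

Note that if $\nu(S)>0$, then every eigenvalue of $S*$ has positive valuation, because $\nu(S*a)\geq\nu(S)+\nu(a)$. We now go through the cases, treating (c) before (b).

\medskip\noindent\emph{Case (a).} Apply Proposition \ref{gap} to $\gamma^{-1}$. Each of the listed manifolds has a compatible $J$ without holomorphic spheres of positive Chern number, so it has $\hbar=\infty$.

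\medskip\noindent\emph{Case (c).} The group $\Gamma$ acts on $QH$ by algebra automorphisms $g_*$, and $S(g\gamma g^{-1})=g_*S(\gamma)$. The equivariant projection onto the invariant classes is
$$\Pi a=\sum_{j=0}^n\frac{\int_M[\omega]^{n-j}\cup a}{\int_M\omega^n}\,[\omega]^j.$$
Induction on \eqref{X0} gives $u^{n+1}=\iota\sum_j[\omega]^{n-j}\cup X_0[\omega]^j$. Hence, for every loop,
\begin{equation}\label{zero}
\tr(\Pi X_0)=\int_Pu^{n+1}\Big/\int_M\omega^n=0.
\end{equation}
By semisimplicity and the density theorem, $\Pi$ lies in the image of $\Q[\Gamma]$. So $k\Pi=\sum_gn_gg_*$, a finite sum with integers $n_g$ and $k>0$. In particular $\Pi$ commutes with quantum multiplication by any invariant element, and so with $A$.

Suppose that $\nu(S(\gamma))>0$. Let $e_1,\dots,e_p$ be the primitive idempotents of $QH$; they are permuted by $\Gamma$. Write
$$S(\gamma)=\Big(\sum_i\mu_ie_i\Big)*\exp(b),$$
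with $b$ nilpotent. The $\mu_i$ are the eigenvalues of $S(\gamma)*$, so $\nu(\mu_i)>0$. Since $\Pi g_*=\Pi$, the element $\Pi e_i$ is the average of the orbit $O$ of $e_i$. Thus the sum of the $n_g$ with $g_*e_i=e_j$ is the positive integer $k/|O|$ if $e_j\in O$, and is zero otherwise. It follows that the loop $\prod_g(g\gamma g^{-1})^{n_g}$ has Seidel element
$$\widetilde S=\Big(\sum_O\mu_O\sum_{e_j\in O}e_j\Big)*\exp(k\Pi b),\qquad\mu_O=\prod_{e_i\in O}\mu_i^{k/|O|}.$$
This element is invariant, so $\widetilde S*$ commutes with $\Pi$. All its eigenvalues $\mu_O$ have positive valuation, and hence so does its determinant on $\operatorname{im}\Pi$. This contradicts Lemma \ref{det} and \eqref{zero}.

Let us check the examples in (c). For a six-manifold with $b_2=1$, Poincar\'e duality allows us to take $\Gamma$ trivial. For a complete intersection in $\C P^m$, consider the family of all smooth complete intersections of the same multidegree, parametrized by their equations. Let $\Gamma$ be generated by the symplectic parallel transports around loops in the base. By Deligne's theorems [D, 4.2.6 and 4.1.1], the monodromy action on rational cohomology is semisimple, and every invariant class extends to any smooth compactification of the total space. One such compactification is
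$$\{(x,[p_1],\dots,[p_l]):p_1(x)=\dots=p_l(x)=0\}.$$
It is a fiber product of projective bundles over $\C P^m$, so its cohomology is generated by the hyperplane classes. These restrict to multiples of $[\omega]$ on $M$.

\medskip\noindent\emph{Case (b).} A class $\beta$ that contributes to $A$ is spherical and satisfies $|2-2c_1(\beta)|\leq2n$. Hence $c_1(\beta)$ is $0$ or $n+1$. So $A=A'+A''$, where $A'$ has degree $2$ and $A''$ has degree $-2n$. If $A''=0$, then $\hbar=\infty$ and case (a) applies. Otherwise $A^{n+1}1=A''(A')^n1$ is a non-zero multiple of $1$, so $A$ is invertible. As $A$ permutes the spaces $H^{2j}(M;\Lambda)$ cyclically, they all have dimension one. Then case (c) applies with $\Gamma$ trivial.

\medskip\noindent\emph{Case (d).} For some $k>0$ the fibration of $\gamma^k$ is smoothly trivial. Take $s$ to be the pull-back under the projection $M\times S^2\to M$. Then $u=s[\omega]$ and $X_0=0$. By Lemma \ref{det}, $\nu(\det(S(\gamma)^k*))=0$, which rules out $\nu(S(\gamma))>0$. \qed

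\section{A Bounded Flow and Proof of Theorem \ref{bounded}}

Realize $S^2$ as the unit sphere, with its area form scaled to total area $2$. The height $z\in[-1,1]$ generates a rotation $R_t$ of period one. Each $\xi\in\mathfrak{so}(3)$ is generated by a unique linear function $L_\xi$, and $L_\xi\circ g=L_{g^{-1}\xi g}$ for $g\in SO(3)$. Give the cylinder $\R/\Z\times\R$ the coordinates $(\theta,y)$ and the form $dy\wedge d\theta$.

We first construct a Hamiltonian diffeomorphism that shears $y$ by $2z$. Since $\pi_1(SO(3))=\Z/2$, there is a smooth family $g=g_{s,\theta}\in SO(3)$ with $g_{0,\theta}=\Id$ and $g_{1,\theta}=R_{2\theta}$. Put $\xi=(\partial_sg)g^{-1}$, so that $\partial_s(g^{-1}\partial_\theta g)=g^{-1}(\partial_\theta\xi)g$. This identity shows that the Hamiltonian $G_s(p,\theta,y)=L_{\xi(s,\theta)}(p)$ has the flow
$$(p,\theta,y)\mapsto\big(g_{s,\theta}\,p,\ \theta,\ y-L_{g^{-1}\partial_\theta g}(p)\big).$$
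Along this flow $y$ changes by at most some constant $C$. Multiply $G$ by a function of $y$ that equals $1$ near $\{|y|\leq C+3\}$ and has compact support in the annulus $Y=\{|y|<C+4\}$. The resulting time-one map $\psi$ satisfies
$$\psi(p,\theta,y)=(R_{2\theta}\,p,\ \theta,\ y-2z(p))\qquad\text{for }|y|\leq3.$$
If $\Sigma$ has large enough area, $Y$ embeds symplectically in an open disc $Y'\subset\Sigma$ with displaceable closure. We regard $\psi$ as an element of $\Ham(S^2\times\Sigma)$.

Let $b$ be a smooth non-increasing function, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
$$Q=z\,b(y),\qquad Q'=z\,b(y-2z).$$
The annulus $Y$ separates $\Sigma$, so both functions extend to $M$, by $z$ on one side and by $0$ on the other. They Poisson commute. Let $\phi$ and $\phi'$ be their time-one maps. Since $R_1=\Id$, the map $\phi$ is the identity outside $\{0\leq y\leq1\}$, and $\phi'$ is the identity outside $\{0\leq y-2z\leq1\}$. The map $\psi$ takes the second set onto the first, and $Q'=Q\circ\psi$ on the second set. Therefore $\phi'=\psi^{-1}\phi\psi$.

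The function $F_0=Q'-Q=z\,(b(y-2z)-b(y))$ is non-negative, non-zero, and supported in $\{|y|\leq3\}$. At an integer time $k$ its flow is $\psi^{-1}\phi^k\psi\phi^{-k}$. By bi-invariance this map is within $2d(\Id,\psi)$ of the identity. So the whole flow of $F_0$ is bounded.

It remains to move the support into a polydisc. Using a partition of unity in $z$, write $F_0=F_++F_-$, where $F_\pm\geq0$ are functions of $(y,z)$ supported in $\{\pm z\geq-1/2\}$. Let $\sigma$ be a half-turn of $S^2$ that reverses $z$, and put
$$F=F_++F_-\circ\sigma .$$
All these functions Poisson commute. Hence the flow of $F$ is obtained from the flow of $F_0$ by conjugating one factor by $\sigma$, and the two flows stay within $2d(\Id,\sigma)$ of each other. Finally, $F$ is non-negative, non-zero, and compactly supported in the polydisc $B=\{z>-1\}\times Y'$, whose closure is displaceable. \qed

\bigskip
\centerline{\bf References}
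\smallskip

\begin{description}
\item[{[C]}] Chekanov, Yu. {\it Invariant Finsler metrics on the space of Lagrangian embeddings}, Math. Z. 234 (2000), 605--619.

\item[{[Ch]}] Chass\'e, J.-P. {\it Lagrangian metric geometry with Riemannian bounds}, arXiv:2405.19144.

\item[{[D]}] Deligne, P. {\it Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\item[{[EP]}] Entov, M. and Polterovich, L. {\it Calabi quasimorphism and quantum homology}, Int. Math. Res. Not. (2003), 1635--1676.

\item[{[FOOO]}] Fukaya, K., Oh, Y.-G., Ohta, H. and Ono, K. {\it Spectral invariants with bulk, quasi-morphisms and Lagrangian Floer theory}, Mem. Amer. Math. Soc. 260 (2019), no. 1254.

\item[{[H]}] Hofer, H. {\it On the topological properties of symplectic maps}, Proc. Roy. Soc. Edinburgh 115 (1990), 25--38.

\item[{[I]}] Iritani, H. {\it Shift operators and toric mirror theorem}, Geom. Topol. 21 (2017), 315--343.

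\item[{[JK]}] Jo, H. and Kang, J. {\it Biran decomposition and relative symplectic cohomology}, arXiv:2610.01334.

\item[{[K]}] Kislev, A. {\it Compactly supported Hamiltonian loops with a non-zero Calabi invariant}, arXiv:1310.1555.

\item[{[LM]}] Lalonde, F. and McDuff, D. {\it Hofer's $L^\infty$-geometry: energy and stability of Hamiltonian flows}, I and II, Invent. Math. 122 (1995), 1--33 and 35--69.

\item[{[LMP]}] Lalonde, F., McDuff, D. and Polterovich, L. {\it Topological rigidity of Hamiltonian loops and quantum homology}, Invent. Math. 135 (1999), 369--385.

\item[{[Mc1]}] McDuff, D. {\it Quantum homology of fibrations over $S^2$}, Internat. J. Math. 11 (2000), 665--721; arXiv:math/9905092.

\item[{[Mc2]}] McDuff, D. {\it Monodromy in Hamiltonian Floer theory}, Comment. Math. Helv. 85 (2010), 95--133; arXiv:0801.1328.

\item[{[Oh]}] Oh, Y.-G. {\it Construction of spectral invariants of Hamiltonian paths on closed symplectic manifolds}, in: The Breadth of Symplectic and Poisson Geometry, Birkh\"auser (2005), 525--570.

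\item[{[O1]}] Ostrover, Y. {\it A comparison of Hofer's metrics on Hamiltonian diffeomorphisms and Lagrangian submanifolds}, Commun. Contemp. Math. 5 (2003), 803--811; arXiv:math/0207070.

\item[{[O2]}] Ostrover, Y. {\it Calabi quasi-morphisms for some non-monotone symplectic manifolds}, Algebr. Geom. Topol. 6 (2006), 405--434.

\item[{[S]}] Schwarz, M. {\it On the action spectrum for closed symplectically aspherical manifolds}, Pacific J. Math. 193 (2000), 419--461.

\item[{[Se]}] Seidel, P. {\it $\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. 7 (1997), 1046--1095.

\item[{[Sey]}] Seyfaddini, S. {\it $C^0$-limits of Hamiltonian paths and the Oh--Schwarz spectral invariants}, Int. Math. Res. Not. (2013), 4920--4960.

\item[{[U1]}] Usher, M. {\it Spectral numbers in Floer theories}, Compos. Math. 144 (2008), 1581--1592.

\item[{[U2]}] Usher, M. {\it Hofer's metrics and boundary depth}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 57--128.
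\end{description}

\end{document}
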